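\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}[1]{{\mathscr #1}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{\operatorname}
\newcommand{\pin}{p_{\op{in}}}
\newcommand{\pout}{p_{\op{out}}}
\newcommand{\wind}{\op{wind}}
\newcommand{\ind}{\op{ind}}
\newcommand{\ev}{\op{ev}}

\title{A short proof of the index inequality for embedded
pseudoholomorphic curves in symplectizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $Y$ be the mapping torus of an area-preserving surface
diffeomorphism.  Hutchings bounded the dimension of a moduli space of
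embedded pseudoholomorphic curves in $\R\times Y$ by a relative index,
and showed that equality determines the multiplicities of the ends.
We prove both statements by one induction on the number of ends.  The
induction handles elliptic orbits, hyperbolic orbits and trivial
cylinders together, and uses neither cablings of braids nor lattice
polygons.

We also show that the moduli space is a manifold, except possibly at
curves having two nontrivial components that are translates of each
other.  The original argument does not cover such curves either.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Periodic Floer homology and embedded contact homology both rest on the
index inequality of Hutchings \cite[Thm.\ 1.7]{h02}.  An adjunction
formula reduces this inequality to a bound on the writhe of the braids
traced out by the ends of a curve, and the difficulty lies in that
bound.

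In \cite[\S6]{h02} the braids are analyzed as iterated cablings of
torus braids, once for the writhe of one end and again for the linking
of two ends.  A combinatorial inequality is then proved separately for
each of the three types of periodic orbit.  Trivial cylinders need a
further argument in three cases \cite[\S7]{h02}.  The simplest later
proof that we know of is in \cite[\S4]{h09}, see also
\cite[\S5.1]{h14}.  It shortens the combinatorics by means of convex
lattice paths and Pick's formula.  It keeps the separate writhe and
linking bounds, the distinction between orbit types, and a separate
inequality for trivial cylinders.

Here all of this is replaced by \S\ref{sec:bound}, which consists of
one lemma about winding numbers, one about integer parts, and a short
induction.  We estimate the strands of a braid two at a time, so the
structure of the braid never has to be determined.  The lemma about
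integer parts holds for every real rotation number, so there are no
cases.  A trivial cylinder is a strand equal to zero, and is simply
what remains when the induction ends.

Several ingredients are borrowed.  The reduction by adjunction is from
\cite{h02}, as is the order in which the ends are removed
\cite[Lem.\ 6.11]{h02}.  The monotonicity of winding numbers of
eigenfunctions is due to Hofer, Wysocki and Zehnder \cite{hwz2}.  The
use of winding numbers of differences of strands is due to Siefring
\cite{s08,s11}.  What we add is Lemma~\ref{lem:arithmetic}, and the
observation that these ingredients then give the inequality and all of
its equality conditions at once.

\subsection{Flow lines}
\label{sec:flowLines}

We work in the setting of \cite{h02}.  Thus $\phi$ is a
symplectomorphism of a compact connected surface $(\Sigma,\omega)$,
and $Y=(\Sigma\times\R)/((x,t+1)\sim(\phi(x),t))$.  Write $E$ for the
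vertical tangent bundle of $Y\to S^1$, and $s$ for the first
coordinate on $\R\times Y$.  A {\em periodic orbit\/} is an embedded
closed orbit of $\partial_t$.  Fix a positive integer $d$, and assume
that the orbits of period at most $d$ and their covers are
nondegenerate.

An almost complex structure $J$ on $\R\times Y$ is {\em admissible\/}
if it is $\R$-invariant, sends $\partial_s$ to $\partial_t$, and
restricts to an $\omega$-compatible structure on $E$.  The pair
$(\phi,J)$ is {\em $d$-admissible\/} if in addition:
\begin{itemize}
\item
Each orbit of period at most $d$ has a tubular neighborhood, or {\em
tube}, with coordinates in which the flow is linear and $J|_E$ is
constant on each fiber.
\item
Each component of $\partial\Sigma$ has a collar with coordinates
$(x,y)\in(-\epsilon,0]\times\R/\Z$ in which $J\partial_x=\partial_y$
and $\phi$ is a rigid rotation in $y$ with no orbit of period at most
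$d$.
\end{itemize}
By the maximum principle, the curves below stay away from $\partial
Y$.  Let $K\subset Y$ be a disjoint union of closed tubes and collars
as above.  {\em Generic\/} means belonging to a residual subset of the
admissible $J$ with a given restriction over $K$.

An {\em orbit set\/} $\alpha=\{(\alpha_i,m_i)\}$ is a finite set of
distinct periodic orbits with positive integer multiplicities.  Its
{\em degree\/} is the sum of the periods, counted with multiplicity.
A {\em trivial cylinder\/} is $\R\times\gamma$ for a periodic orbit
$\gamma$.

\begin{definition}
A {\em flow line\/} from $\alpha=\{(\alpha_i,m_i)\}$ to
$\beta=\{(\beta_j,n_j)\}$ is a punctured $J$-holomorphic curve
$C=C'\cup T$ without closed components, where $T$ consists of trivial
cylinders, possibly repeated, and $C'$ is embedded, disjoint from $T$,
and contains no trivial cylinder.  Its {\em outgoing\/} ends
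($s\to+\infty$) are asymptotic to covers of the $\alpha_i$ of total
multiplicity $m_i$, and its {\em incoming\/} ends ($s\to-\infty$) to
covers of the $\beta_j$ of total multiplicity $n_j$.
\end{definition}

All flow lines below connect orbit sets of degree at most $d$.

\subsection{The index inequality}

The {\em relative index\/} and the {\em Fredholm index\/} of a flow
line $C$ are
\begin{align*}
I(C)&=c_\tau(C)+Q_\tau(C)+\sum_i\sum_{k=1}^{m_i}\mu_\tau(\alpha_i^k)
-\sum_j\sum_{k=1}^{n_j}\mu_\tau(\beta_j^k),\\
\ind(C)&=-\chi(C)+2c_\tau(C)+\mu^0_\tau(C).
\end{align*}
Here $\mu^0_\tau(C)$ is the sum of the Conley-Zehnder indices
$\mu_\tau$ of the outgoing ends, minus the sum for the incoming ends.
These terms, and the notion of admissible flow line, are recalled in
\S\ref{sec:definitions}.

Let $\mc{M}_C$ be the component containing $C$ of the space of flow
lines of the same topological type.  By its dimension we mean covering
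dimension, which is the usual dimension for a manifold.  Call $C$ {\em
exceptional\/} if two different components of $C'$ are $\R$-translates
of each other.

\begin{theorem}[index inequality]
\label{thm:index}
Suppose that $(\phi,J)$ is $d$-admissible with $J$ generic.  For every
flow line $C$ between orbit sets of degree $d$:
\begin{description}
\item{(a)}
$\dim(\mc{M}_C)\le\ind(C)\le I(C)$.
\item{(b)}
If $\ind(C)=I(C)$, and in particular if $\dim(\mc{M}_C)=I(C)$, then
$C$ is admissible and $\mc{M}_C$ is a manifold of dimension $I(C)$.
\item{(c)}
In any case $\mc{M}_C$ is a manifold near each nonexceptional point,
and its exceptional points form a countable union of manifolds.
\end{description}
\end{theorem}

\begin{remark}
\label{rem:exceptional}
This contains \cite[Thm.\ 1.7]{h02} apart from one point.  That theorem
asserts that $\mc{M}_C$ is a manifold without mentioning exceptional
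flow lines.  Its proof \cite[Lems.\ 5.2 and 9.12]{h02} uses a dense
open set of points of $C'$ that share their image in $Y$ with no other
point, and an exceptional flow line has no such set.  We do not know
whether $\mc{M}_C$ is locally Euclidean at an exceptional flow line
with $\ind<I$, and we do not claim it.  So the manifold assertion is
proved here wherever the original argument applies.  The inequality
and its equality conditions are proved without exception.
\end{remark}

In \S\ref{sec:adjunction} and \S\ref{sec:bound} we show that
$\ind(C)\le I(C)$, with equality only for admissible $C$.  This needs
no genericity.  The statements about $\mc{M}_C$ are a matter of
transversality, and are proved in \S\ref{sec:moduli}.

\section{The relative index and partitions}
\label{sec:definitions}

\subsection{The Conley-Zehnder index}

In the tube around an orbit $\gamma$, divide $s$ and $t$ by the period
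of $\gamma$, and choose fiberwise linear coordinates
$(t,u)\in\R/\Z\times\C$ in which $\omega$ and $J|_E$ are standard.
They determine a trivialization $\tau$ of $E|_\gamma$, which we use for
both incoming and outgoing ends.  The flow is $u'=B(t)u$ with
$B(t)\in\mathfrak{sp}(2,\R)$.  Its {\em rotation number\/} is
$\theta=\lim_{t\to\infty}\arg u(t)/2\pi t$, for any nonzero solution
$u$.  This is irrational for an elliptic orbit.  For a hyperbolic orbit
it lies in $\Z$ or $\Z+\frac12$, according as the eigenvalues are
positive or negative.  In all cases the Conley-Zehnder index is given
by the standard formula (see e.g.\ \cite[\S2.3]{h09})
\[
\mu_\tau(\gamma^k)=\lfloor k\theta\rfloor+\lceil k\theta\rceil.
\]
When $\theta$ is understood we denote the right side by $\mu(k)$.

\subsection{The Chern class and the intersection pairing}

The integer $c_\tau(C)$ is the signed number of zeroes of a generic
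section of $E|_C$ that is a nonzero constant on each end.

If $v:\R\to\C\setminus\{0\}$ has a positive integer period $N$, let
$\wind(v)$ be its winding number over $[0,N]$ divided by $N$.  A closed
braid in a tube is a finite list of functions $u_a:\R\to\C$, its {\em
strands}, which are permuted by $t\mapsto t+1$.  Two disjoint braids
have linking number $\sum_{a,b}\wind(u_a-u'_b)$.

Let $S,S'\subset[-R,R]\times Y$ be compact oriented surfaces bounded by
disjoint braids in the tubes at $s=\pm R$.  Suppose that each
represents the relative homology class of $C$ when these braids are
collapsed onto the orbits.  If $\ell^\pm$ is the total linking number
of $\partial S$ with $\partial S'$ at $s=\pm R$, then
\begin{equation}
\label{eqn:Q}
Q_\tau(C)=\#(S\cap S')-\ell^++\ell^-.
\end{equation}
This is the definition in \cite[\S2.7]{h09}.  The one in \cite{h02} is
the case of $\tau$-parallel boundary circles, where $\ell^\pm=0$.  They
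agree because, in an interval times a tube, the intersection number of
two surfaces is the change in the linking number of their boundaries.

Twisting $\tau$ once at an orbit of multiplicity $m$ changes $c_\tau$,
$Q_\tau$ and the Conley-Zehnder sum by $\pm m$, $\pm m^2$ and
$\mp(m^2+m)$.  So our choice of $\tau$ does not affect $I$.

\subsection{Admissible flow lines}

For any real $\theta$, put $f_\theta(q)=\lceil q\theta\rceil/q$.  Define
partitions by $\pin(\theta,0)=\emptyset$ and
\begin{equation}
\label{eqn:pin}
\pin(\theta,n)=\{q\}\cup\pin(\theta,n-q),
\end{equation}
where $q$ is the smallest minimizer of $f_\theta$ on $\{1,\ldots,n\}$.
Unions are taken with multiplicity.  Set
$\pout(\theta,n)=\pin(-\theta,n)$.

For irrational $\theta$ this is \cite[Def.\ 4.1]{h02}.  For
$\theta\in\Z$ all parts equal $1$, and for $\theta\in\Z+\frac12$ all
parts equal $2$ except for at most one $1$.  These are the partitions
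assigned to hyperbolic orbits in \cite[Def.\ 4.6]{h02}.

\begin{definition}
A flow line $C$ is {\em admissible\/} if the following holds at each
orbit $\gamma$.  Let $\theta$ be the rotation number, $r$ the number of
trivial cylinders at $\gamma$, and $q_1,\ldots,q_l$ the multiplicities
of the incoming ends of $C'$ at $\gamma$.  Then
\begin{equation}
\label{eqn:admissible}
\pin(\theta,q_1+\cdots+q_l+k)=\{q_1,\ldots,q_l\}\cup\pin(\theta,k),
\qquad 0\le k\le r,
\end{equation}
and likewise for the outgoing ends with $\pout$.
\end{definition}

This is \cite[Def.\ 4.7]{h02}.  The case $k=0$ is the condition there on
the ends of $C'$, and the cases $k>0$ are the conditions on trivial
cylinders.

\section{The relative adjunction formula}
\label{sec:adjunction}

\subsection{Strands and writhe}

Far out, an end of multiplicity $q$ at $\gamma$ is the graph of a
function $u(s,t)$ which has period $q$ in $t$ and tends to zero.  The
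graph is holomorphic exactly when
\begin{equation}
\label{eqn:CR}
\partial_su+i(\partial_tu-B(t)u)=0.
\end{equation}
The {\em strands\/} of the end are the functions $u(s,t+j)$ for
$0\le j<q$.  Each trivial cylinder contributes one strand equal to zero,
and no strand of $C'$ is identically zero.

Let $u_1,\ldots,u_n$ be all the incoming strands of a flow line at
$\gamma$.  For $a\ne b$, the difference $u_a-u_b$ vanishes nowhere,
unless both strands are zero.  Define the {\em writhe\/} by the sum over
ordered pairs
\[
w^-_\gamma=\sum_{(a,b):\,u_a\ne u_b}\wind(u_a-u_b),
\]
and define $w^+_\gamma$ in the same way from the outgoing strands.

\subsection{Reduction to the ends}

Let $N$ be the normal bundle of $C'$.  On the ends we identify $N$ with
$E$, so that the relative Chern number $c_1(N,\tau)$ is defined.

\begin{proposition}[adjunction]
\label{prop:adjunction}
Every flow line satisfies
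\[
c_\tau(C)=\chi(C)+c_1(N,\tau),\qquad
Q_\tau(C)=c_1(N,\tau)-\sum_\gamma(w^+_\gamma-w^-_\gamma).
\]
\end{proposition}

\begin{proof}
Trivial cylinders contribute nothing to the first equation.  Over $C'$
we have $\underline{\C}\oplus E=T(\R\times Y)\simeq TC'\oplus N$, so
$E\simeq TC'\otimes N$.  On the ends this respects $\tau$, if $TC'$ is
trivialized by the lift of $\partial_s$.  With that trivialization $TC'$
has Chern number $\chi(C')$, by the Poincar\'e-Hopf theorem.

For the second equation, truncate $C$ at $s=\pm R$ with $R$ large, and
replace the trivial cylinders by the graphs of distinct small
constants.  The result is an embedded surface $S$.  Push it off to $S'$
along a small generic normal section, which equals a constant
$\varepsilon\neq0$ on the cylinders and near the boundary.  Then
$\#(S\cap S')=c_1(N,\tau)$.  A pair of strands with $u_a\ne u_b$
contributes $\wind(u_a-u_b)$ to $\ell^\pm$.  For every other pair the
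difference has become a nonzero constant, and contributes zero.  Hence
$\ell^\pm=\sum_\gamma w^\pm_\gamma$, and \eqref{eqn:Q} applies.
\end{proof}

At an orbit $\gamma$, let $m$ and $n$ be the numbers of outgoing and
incoming strands, and $r$ the number of trivial cylinders.  Let
$q^+_\nu$ and $q^-_\nu$ be the multiplicities of the outgoing and
incoming ends of $C'$.  Substituting Proposition~\ref{prop:adjunction}
into the definitions of $I$ and $\ind$, and cancelling the terms with
$k\le r$, we get
\begin{equation}
\label{eqn:difference}
\begin{split}
I(C)-\ind(C)={}&\sum_\gamma\Big(\sum_{k=r+1}^m\mu(k)-w^+_\gamma
-\sum_\nu\mu(q^+_\nu)\Big)\\
&+\sum_\gamma\Big(w^-_\gamma+\sum_\nu\mu(q^-_\nu)
-\sum_{k=r+1}^n\mu(k)\Big).
\end{split}
\end{equation}

\section{The writhe bound}
\label{sec:bound}

We now show that each summand in \eqref{eqn:difference} is nonnegative,
and vanishes only if the corresponding admissibility condition holds.
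The substitution $u(s,t)\mapsto u(-s,-t)$ turns outgoing strands into
incoming ones and replaces $B(t)$ by $-B(-t)$.  It changes the signs of
$\theta$, $\mu$ and the writhe, and exchanges $\pout$ with $\pin$.  So it
is enough to prove the following.

\begin{proposition}[writhe bound]
\label{prop:bound}
Consider $r$ zero strands at $\gamma$ together with the strands of
disjoint embedded nontrivial incoming ends of multiplicities
$q_1,\ldots,q_l$.  Let $n=r+\sum_\nu q_\nu$, and let $w$ be the writhe.
Then
\begin{equation}
\label{eqn:bound}
w+\sum_{\nu=1}^l\mu(q_\nu)\ge\sum_{k=r+1}^n\mu(k).
\end{equation}
Equality implies \eqref{eqn:admissible}.
\end{proposition}

\subsection{Winding numbers}

A {\em decaying solution\/} is a solution of \eqref{eqn:CR} for $s\ll0$
which has an integer period in $t$ and tends uniformly to zero as
$s\to-\infty$.  The decaying solutions form a real vector space.

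\begin{lemma}[winding numbers]
\label{lem:winding}
A nonzero decaying solution $u$ has no zeroes for $s\ll0$.  Write
$\wind(u)=\wind(u(s,\cdot))$ for such $s$, and put $\wind(0)=+\infty$.
\begin{description}
\item{(a)}
If $u$ has period $q$, then $\wind(u)\ge f_\theta(q)$.
\item{(b)}
$\wind(u_1-u_2)\ge\min(\wind(u_1),\wind(u_2))$.
\item{(c)}
If $k$ is a positive integer and $v(s,t)=u(s,t+k)-u(s,t)$ is not
identically zero, then $k\wind(v)\notin\Z$.
\end{description}
\end{lemma}

\begin{proof}
Let $q$ be a period of $u$.  Equation \eqref{eqn:CR} says that
$\partial_su=Au$, where $A=-i(\partial_t-B)$ is self-adjoint on
$L^2(\R/q\Z,\C)$, with domain $L^2_1$ and compact resolvent.  Since $u$
decays,
\begin{equation}
\label{eqn:expansion}
u(s,t)=\sum_{\lambda>0}e^{\lambda s}\varphi_\lambda(t),\qquad
A\varphi_\lambda=\lambda\varphi_\lambda.
\end{equation}
Let $\lambda(u)$ be the least eigenvalue that occurs.  As
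$s\to-\infty$, the function $e^{-\lambda(u)s}u(s,\cdot)$ converges to the
{\em leading eigenfunction\/} $\varphi_{\lambda(u)}$ in $L^2_1$, and hence
uniformly.

The equation $A\varphi=\lambda\varphi$ is the ODE
$\varphi'=(B+i\lambda)\varphi$.  A nonzero solution vanishes nowhere,
which proves the first assertion.  Its argument $\vartheta$ satisfies
\begin{equation}
\label{eqn:angle}
\vartheta'=\op{Im}\big(e^{-i\vartheta}B(t)e^{i\vartheta}\big)+\lambda.
\end{equation}
Let $\Theta(\lambda)=\lim_{t\to\infty}\vartheta(t)/2\pi t$ be the rotation
number of this periodic scalar equation.  By comparison of solutions,
$\Theta$ is nondecreasing.  Also $\Theta(0)=\theta$ and
$\wind(u)=\Theta(\lambda(u))$.

(a) The integer $q\wind(u)$ is at least $q\Theta(0)=q\theta$.

(b) We may assume that $u_1$, $u_2$ and $u_1-u_2$ are nonzero.  Expanding
over a common period gives
$\lambda(u_1-u_2)\ge\min(\lambda(u_1),\lambda(u_2))$.  Now apply $\Theta$.

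(c) Let $\varphi$ be the leading eigenfunction of $v$, with argument
$\vartheta$, and suppose that $h=k\wind(v)$ is an integer.  Then
$\vartheta(t+k)-2\pi h$ also solves \eqref{eqn:angle}.  So
$g(t)=\vartheta(t+k)-\vartheta(t)-2\pi h$ vanishes everywhere or
nowhere.  Since
$\sum_{j=0}^{q-1}g(jk)=\vartheta(qk)-\vartheta(0)-2\pi qh=0$, it vanishes
everywhere.  Thus every $\varphi(jk)$ is a positive multiple of
$\varphi(0)$.  But $\sum_{j=0}^{q-1}v(s,jk)$ telescopes to zero, so
$\sum_{j=0}^{q-1}\varphi(jk)=0$, a contradiction.
\end{proof}

\subsection{A lemma on integer parts}

\begin{lemma}[integer parts]
\label{lem:arithmetic}
Let $\theta\in\R$, let $1\le q\le n$ be integers, and put
$\rho=\lceil q\theta\rceil$.  Then
\[
\sum_{k=n-q+1}^n\mu(k)\le\mu(q)+(2n-q-1)\rho.
\]
If equality holds, then $f_\theta(k)\ge f_\theta(q)$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
Since $q\theta\le\rho$, we have
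\begin{align}
\label{eqn:reflect}
\lceil k\theta\rceil+\lfloor(q-k)\theta\rfloor&\le\rho
&&(0<k<q),\\
\label{eqn:shift}
\lceil(q+k)\theta\rceil-\lceil k\theta\rceil\le\rho,\quad
\lfloor(q+k)\theta\rfloor-\lfloor k\theta\rfloor&\le\rho
&&(0<k\le n-q).
\end{align}
These are $2n-q-1$ inequalities, and their left sides add up to
\[
\sum_{k=1}^{q-1}\mu(k)+\sum_{k=q+1}^n\mu(k)-\sum_{k=1}^{n-q}\mu(k)
=\sum_{k=n-q+1}^n\mu(k)-\mu(q).
\]
This proves the bound.  If it is an equality, then so are
\eqref{eqn:reflect} and \eqref{eqn:shift}.  By \eqref{eqn:reflect},
\[
\lceil k\theta\rceil\ge\rho-(q-k)\theta\ge k\rho/q
\]
for $k<q$, and this also holds for $k=q$.  The first equality in
\eqref{eqn:shift} carries the bound $\lceil k\theta\rceil\ge k\rho/q$ from
$k$ to $k+q$, so it holds for all $k\le n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bound}}

For a strand $u_a$ belonging to the $\nu^{th}$ end put
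$f_a=f_\theta(q_\nu)$, and for a zero strand put $f_a=+\infty$.  By
Lemma~\ref{lem:winding}(a) and (b),
\begin{equation}
\label{eqn:pair}
\wind(u_a-u_b)\ge\min(f_a,f_b).
\end{equation}

We use induction on $l$.  If $l=0$, then both sides of
\eqref{eqn:bound} vanish and \eqref{eqn:admissible} is a tautology.
Otherwise number the ends so that $f_\theta(q_1)$ is least, and write
$q=q_1$ and $\rho=\lceil q\theta\rceil$.  There are $q(2n-q-1)$ ordered
pairs of different strands of which at least one belongs to the first
end.  By \eqref{eqn:pair}, each contributes at least $\rho/q$ to $w$.
Let $w'$ be the writhe of the other $n-q$ strands.  The inductive
hypothesis and Lemma~\ref{lem:arithmetic} give
\begin{align*}
w+\sum_{\nu\ge1}\mu(q_\nu)
&\ge\Big(w'+\sum_{\nu\ge2}\mu(q_\nu)\Big)
+\Big(\mu(q)+(2n-q-1)\rho\Big)\\
&\ge\sum_{k=r+1}^{n-q}\mu(k)+\sum_{k=n-q+1}^n\mu(k),
\end{align*}
which is \eqref{eqn:bound}.

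Suppose that equality holds.  By Lemma~\ref{lem:arithmetic}, $q$
minimizes $f_\theta$ on $\{1,\ldots,n\}$.  Moreover each of the above pairs
contributes exactly $f_\theta(q)$.  For $0<k<q$, apply
Lemma~\ref{lem:winding}(c) to the strands $u(s,t+k)$ and $u(s,t)$ of
the first end.  It gives $kf_\theta(q)\notin\Z$, so
$f_\theta(q)\ne f_\theta(k)$.  Hence $q$ is the smallest minimizer of
$f_\theta$ on $\{1,\ldots,n'\}$ whenever $q\le n'\le n$.  By
\eqref{eqn:pin}, for $0\le k\le r$,
\[
\pin(\theta,q_1+\cdots+q_l+k)=\{q_1\}\cup\pin(\theta,q_2+\cdots+q_l+k).
\]
Equality also holds for the other $n-q$ strands, so
\eqref{eqn:admissible} follows by induction.  \qed

\begin{remark}
\label{rem:sharp}
The induction also shows that equality in \eqref{eqn:bound} forces
equality in \eqref{eqn:pair} whenever $u_a\ne u_b$.
\end{remark}

By \eqref{eqn:difference}, we have now proved that $\ind(C)\le I(C)$ for
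every flow line, and that equality implies that $C$ is admissible.

\section{The moduli space}
\label{sec:moduli}

It remains to compare $\mc{M}_C$ with $\ind(C)$.  This section follows
the outline in \cite[Lem.\ 5.2]{h02}.  Similar transversality arguments
for asymptotic coefficients appear in \cite[\S3]{ht} and \cite{bh}.

\subsection{Deformations}

A connected curve with $\int\omega=0$ is everywhere tangent to
$\op{span}(\partial_s,\partial_t)$.  It follows that trivial cylinders do
not deform.  It also follows that no component of $C'$ lies in
$\R\times K$, since it would lie over a single tube, where $\omega$ has a
primitive vanishing along the orbit.

We use the standard Fredholm theory of punctured curves
\cite{schwarz,hwz3,wendl} in the following form.  For $\tilde J$ near
$J$, the $\tilde J$-holomorphic curves near $C'$ are the graphs of the
small solutions $\zeta$ of a smooth equation $F(\zeta,\tilde J)=0$, where
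$\zeta$ lies in a Sobolev space of sections of $N$.  On the ends, $u$ is
replaced by $u+\zeta$.  The derivative of $F$ at $(0,J)$ is
$D\zeta+P\dot J$, where:
\begin{itemize}
\item
$D$ is a real linear Cauchy-Riemann operator, given on the ends by the
left side of \eqref{eqn:CR}.  It is Fredholm of index
$\chi(C')+2c_1(N,\tau)+\mu^0_\tau(C')$.
\item
$P\dot J$ is, up to a nonzero factor, the composition
$TC'\to E\stackrel{\dot J}{\to}E\to N$, in which the outer maps are
projections.
\end{itemize}
By Proposition~\ref{prop:adjunction}, the index of $D$ equals $\ind(C)$.

Given $\Lambda>0$, let $\ev$ assign to a curve near $C'$ the terms
$\varphi_\lambda$ with $|\lambda|\le\Lambda$ in the expansion
\eqref{eqn:expansion} of each end.  (At outgoing ends, $\lambda<0$.)  It
takes values in a finite dimensional sum $V$ of eigenspaces, which does
not depend on $\tilde J$.  Choose $R$ so that $C'$ is given by its strands
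for $|s|\ge R-1$.  The terms $\varphi_\lambda$ can be read off by
orthogonal projection on the circles $s=\pm R$, and the same formula
defines a bounded linear map $\ev$ on sections of $N$.

\begin{lemma}[nearby flow lines]
\label{lem:nearby}
For $\Lambda$ large there is a linear subspace $L\subset V$ such that,
for holomorphic curves $\tilde C$ near $C'$, the union $\tilde C\cup T$
is a flow line if and only if $\ev(\tilde C)\in L$.  It is determined by
the numbers $\wind(u_a-u_b)$.  If $\ind(C)=I(C)$, we can take $L=V$.
\end{lemma}

\begin{proof}
Over $|s|\le R$, the curve $\tilde C$ is embedded and disjoint from $T$
by compactness.  So we get a flow line exactly when, for each nonzero
difference $v=u_a-u_b$ of strands of $C$, the corresponding difference
$\tilde v$ has no zero with $|s|>R$.

By symmetry consider incoming strands.  On $s=-R$ the functions
$\tilde v$ and $v$ have the same winding.  Zeroes of solutions of
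\eqref{eqn:CR} count positively, by the similarity principle.  So
$\tilde v$ has no zero if and only if $\wind(\tilde v)\ge\wind(v)$, and
then the two are equal.  This inequality says that the expansion of
$\tilde v$ has no term with $\Theta(\lambda)<\wind(v)$, which is a linear
condition on the terms with $\lambda<\lambda(v)$.  If $\ind(C)=I(C)$, it
holds automatically, by Remark~\ref{rem:sharp} and \eqref{eqn:pair}.
\end{proof}

\subsection{Transversality}

\begin{lemma}[transversality]
\label{lem:transversality}
If $C$ is not exceptional, then the map
$(\zeta,\dot J)\mapsto(D\zeta+P\dot J,\ev(\zeta))$ is surjective, where
$\dot J$ vanishes over $K$.
\end{lemma}

\begin{proof}
Let $\pi:C'\to Y$ be the projection.  Call $x\in C'$ {\em good\/} if
$T_xC'\ne E$ and $\partial_s\notin T_xC'$.  The other points are
isolated.  Indeed they are critical points of the holomorphic map
$C'\to\R\times S^1$, or zeroes of the normal part of $\partial_s$, which
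lies in $\ker D$ and is nonzero on each component.

\underline{Step 1} (cf.\ \cite[Thm.\ 1.13]{hwz3}): Each component has a
good point $x$ with $\pi(x)\notin K$ and $\pi^{-1}(\pi(x))=\{x\}$.

Suppose not.  Only countably many good points share their image with a
point that is not good.  Cover the pairs of distinct good points by
countably many products $\Delta\times\Delta'$ of disjoint closed discs of
good points embedded by $\pi$.  By Baire's theorem, for one such product
there is an open disc $O\subset\Delta$ with $\pi(O)\subset\pi(\Delta')$.
Thus $\Delta'$ contains the translate of each $x\in O$ by a smooth
function $\sigma(x)\ne0$.  The tangent planes at these two points are
complex lines in the real three-space $\R\partial_s\oplus\pi_*T_xO$, so
they coincide, and $d\sigma=0$.  By unique continuation, translation by
$\sigma$ carries our component onto a component of $C'$.  This is not a
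different component, as $C$ is not exceptional.  Nor is it the same one,
which would then lie over its limiting orbits and be trivial.

\underline{Step 2}: Since $D$ is Fredholm, the range of our map is
closed.  Suppose that $(\xi,\psi)$ annihilates it, with $\psi\in V^*$.
Taking $\zeta$ supported in $|s|<R$ shows that $D^*\xi=0$ there.  Near a
point $x$ from Step 1, both projections in the formula for $P$ are
isomorphisms.  Also $\pi$ is proper over $Y\setminus K$.  So every smooth
section supported close to $x$ has the form $P\dot J$.  Hence $\xi$
vanishes near $x$, and by unique continuation on all of $|s|<R$.

An element $z\in V$ determines solutions
$\sum e^{\lambda s}\varphi_\lambda$ on the ends.  Cutting them off in
$R-1<|s|<R$ gives $\zeta$ with $\ev(\zeta)=z$ and with $D\zeta$ supported
where $\xi=0$.  Therefore $\psi=0$.  Now $D^*\xi=0$ on all of $C'$, so
$\xi=0$.
\end{proof}

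\subsection{Proof of Theorem~\ref{thm:index}}

There are only countably many topological types of curves and
countably many subspaces $L$ to consider.  So by
Lemma~\ref{lem:transversality} and the Sard-Smale theorem, for generic
$J$, at every nonexceptional flow line $D$ is surjective and
$\ev|_{\ker D}$ is transverse to $L$.

A single component is never exceptional, so $D$ is surjective for {\em
every\/} flow line.  The holomorphic curves near $C'$ therefore form a
manifold of dimension $\ind(C)$.  By Lemma~\ref{lem:nearby}, $\mc{M}_C$ is
locally the subset $\ev^{-1}(L)$ of this manifold.  Thus
$\dim(\mc{M}_C)\le\ind(C)$.  The subset is open if $\ind(C)=I(C)$, and it
is a submanifold near each nonexceptional point.  Together with
\S\ref{sec:bound}, this proves (a), (b), and the first part of (c).

Finally, the nontrivial part of an exceptional flow line is described
by a nonexceptional flow line $C_0$, containing one component from each
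translation class, and a vector $\sigma$ of translations giving the
other components.  Translation multiplies each $\varphi_\lambda$ by an
exponential.  So among curves of this form, $\ev\in L$ is a real analytic
condition on $(\sigma,\ev(C_0))$.  A real analytic set is a countable
union of submanifolds.  By Lemma~\ref{lem:transversality}, for generic
$J$ the map $(\sigma,C_0)\mapsto(\sigma,\ev(C_0))$ is transverse to each
of them.  This proves the rest of (c).  \qed

\section{Concluding remarks}

1. Equation \eqref{eqn:difference} and the induction in
\S\ref{sec:bound} express $I(C)-\ind(C)$ as a sum of nonnegative terms.
These are the differences between the two sides of
\eqref{eqn:reflect}, \eqref{eqn:shift} and \eqref{eqn:pair}, taken over
all stages of the induction.

\medskip
\noindent
2. In \S\ref{sec:bound}, the linearity of the flow near the orbits is
used only through Lemma~\ref{lem:winding}.  For general stable
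Hamiltonian structures, the leading eigenfunction of a difference of
strands is supplied by Siefring's asymptotic formula \cite{s08}.  This
is the analytic input with which the inequality is extended to that
setting in \cite{h09}.

\end{document}
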